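# Parametric multisummability without acceleration: a short proof of a theorem of Lastra and Malek

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lastra and Malek proved that the solutions of a nonlinear singularly perturbed Cauchy problem have two Gevrey levels in the parameter and are multisummable. We reprove this, under weaker hypotheses, using one contraction in a supremum norm, an iteration of Cauchy's inequality, and the Cauchy–Heine integral. The equation is never transferred to a Borel plane.

## 1. Known results and what is new

Lastra and Malek [LM] studied the problem

$$Pu=c_{12}(\epsilon)\,Q_1(\partial_z)u\cdot Q_2(\partial_z)u+c_F(\epsilon)f,\qquad u|_{t=0}=0,\tag{1}$$

where

$$P=Q(\partial_z)\partial_t-\epsilon^{nk}t^{n(k+1)}\partial_t^{n+1}R(\partial_z)-\sum_{l=1}^{D-1}\epsilon^{\Delta_l}t^{d_l}\partial_t^{\delta_l}R_l(\partial_z)-c_0(t,z,\epsilon)R_0(\partial_z).$$

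The operator has level $k=k_2$, and the forcing term has a lower level $k_1$. Extending [LM1], they obtained sectorial solutions with exponentially small differences (their Theorem 1), two-level asymptotics and multisummability in $\epsilon$ (Theorem 2), and an application (Theorem 3). We use the numbering of the arXiv version.

Their proof is the only one I know. It develops weighted convolution estimates in two Borel planes and solves a nonlinear convolution equation in each. It links the two solutions by an acceleration operator and a third fixed-point argument, and then deforms contours in both planes. Later work on related equations, such as [LM3] and [KM], also uses Borel transforms.

**What is new.** All of this is replaced by Lemmas 1 and 2 below. The key is Lemma 2: any two bounded solutions are as close as their forcing terms, up to $O(e^{-c/|\epsilon t|^{k_2}})$. So the level $k_1$ plays no part in solving the equation. The argument also gives more:

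- On a small enough time sector, no coefficient needs to be small and $|Q/R|$ need not be large.
- The decay exponent need only satisfy $\mu>1$.
- The overlap condition in [LM, Definition 8(3)] is unnecessary.
- The forcing may have any finite number of real levels (Remark 2).

**Credit.** The plan of building sectorial solutions and studying their differences is that of Ramis and Sibuya [RS], who reproved Braaksma's theorem [Br] for finite systems of meromorphic ODEs. Their theorem does not cover (1), which has a continuum of coupled Fourier modes. Lemma 1 uses Hukuhara's method of integrating along paths of exponential decay. Iterating Cauchy estimates on shrinking domains is a device from averaging theory [N]. Lemma 3 is the classical proof of the Ramis–Sibuya theorem. Its two-level form appears in [LM2], [LM], and the work of Suzuki and Takei cited there.

## 2. The theorem

Sectors are open, have vertex $0$, and lie on the Riemann surface of the logarithm when necessary. We write $S(d,\theta)$ for a sector $|\arg T-d|<\theta/2$.

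A Banach-valued function $y$ is **$\ell$-flat** if, on each proper subsector, $\|y(T)\|\le Ae^{-c/|T|^\ell}$ for some $A,c>0$. It has the **$1/\ell$-Gevrey expansion** $\sum y_jT^j$ if, on each proper subsector,

$$\Big\|y(T)-\sum_{j<N}y_jT^j\Big\|\le A^{N}N!^{1/\ell}|T|^N\qquad(N\ge1).$$

A **good covering** is a cyclic family of sectors of equal radius and opening less than $\pi$ that covers a punctured disc. Consecutive sectors meet, and no three have a common point.

Fix $\epsilon_0,\beta>0$ and $\mu>1$. Let $\mathbb E$ be the Banach space of continuous functions $b(m,\epsilon)$ on $\mathbb R\times\{|\epsilon|<\epsilon_0\}$, holomorphic in $\epsilon$, with

$$\|b\|=\sup\,(1+|m|)^\mu e^{\beta|m|}|b(m,\epsilon)|<\infty .$$

Let $*$ be convolution in $m$, divided by $\sqrt{2\pi}$. It is a bounded product on $\mathbb E$, because $|m|\le|m-m'|+|m'|$, one of these two terms is at least $|m|/2$, and $(1+|m|)^{-\mu}$ is integrable.

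The inverse Fourier transform $\mathcal F^{-1}$ maps $\mathbb E$ continuously to bounded holomorphic functions of $\epsilon$ and $z\in H_\beta=\{|\operatorname{Im}z|<\beta\}$. It turns $*$ into multiplication and $im$ into $\partial_z$. In these supremum-norm spaces, bounded pointwise holomorphic families are holomorphic in norm, by Cauchy's formula.

### Hypotheses

**(H1)** The integers in $P$ satisfy

$$k,n\ge1,\qquad 1\le\delta_l\le n,\qquad d_l>(\delta_l-1)(k+1),\qquad e_l:=\Delta_l-d_l+\delta_l-1\ge0 .$$

The polynomials $Q,R$ have no zeros on $i\mathbb R$, and $\deg Q\ge\deg R\ge\deg Q_1,\deg Q_2,\deg R_l$ for $l\ge0$. Put

$$a(m)=Q(im)/R(im),\qquad r=\inf|a|>0 .$$

**(H2)** The functions $c_{12},c_F$ are bounded and holomorphic for $|\epsilon|<\epsilon_0$ and vanish at $0$. Also $c_0=\epsilon\,\mathcal F^{-1}C(\epsilon t)$, where $C$ is $\mathbb E$-valued and holomorphic near $0$.

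**(H3)** Let $1\le k_1<k_2$ be integers. An $\mathbb E$-valued function $\psi$, holomorphic for $|\tau|<\rho$, continues to functions $\psi_p$ on unbounded sectors $U_p=S(\mathfrak d_p,2\alpha_p)$, with $\|\psi_p(\tau)\|\le A|\tau|e^{\nu|\tau|^{k_1}}$. The forcing terms are $f_p=\mathcal F^{-1}F_p(\epsilon t)$, where

$$F_p(T)=\mathcal L_{k_1}\psi_p(T):=k_1\int_0^{\infty e^{i\gamma}}\psi_p(\tau)\,e^{-(\tau/T)^{k_1}}\frac{d\tau}{\tau},\qquad|\gamma-\mathfrak d_p|<\alpha_p .$$

Thus $F_p$ is holomorphic and bounded near $0$ in each proper subsector of $S(\mathfrak d_p,\pi/k_1+2\alpha_p)$.

Call a compact interval $I$ **regular** if, for some $\sigma>0$,

$$\big|e^{ik\gamma}-\lambda/|\lambda|\big|\ge2\sigma\qquad\text{whenever }\gamma\in I,\ m\in\mathbb R,\ \lambda^n=a(m).$$

This holds if $I$ lies in an open arc of directions containing no root $\tau$ of $a(m)=(k\tau^k)^n$ for any $m$. Define

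$$\Omega(I,h)=\bigcup_{\gamma\in I}\Omega_\gamma,\qquad \Omega_\gamma=\Big\{T:\ |\arg T-\gamma|<\tfrac{\pi}{2k},\ \ |T|^k<h^k\cos k(\arg T-\gamma)\Big\}.$$

If $I=[d-\eta,d+\eta]$ and $\theta<\pi/k+2\eta$, this domain contains a sector $S(d,\theta)$ of small radius.

**(H4)** The sectors $\mathcal E_p$ form a good covering of radius $\epsilon_0$, with openings greater than $\pi/k_2$. For a bounded sector $\mathcal T$ and some $\theta<\pi$, we have $\mathcal E_p\cdot\mathcal T\subset S(\mathfrak d_p,\theta)$. There are regular intervals $I_p=[\mathfrak d_p-\eta_p,\mathfrak d_p+\eta_p]$ with

$$\theta<\pi/k_2+2\eta_p<\pi/k_1+2\alpha_p .$$

**(H5)** The functions $C$ and $F_p$ are bounded and holomorphic on $\Omega(I_p,h)$, and $\mathcal E_p\cdot\mathcal T\subset\Omega(I_p,h)$.

For every small $h$, (H5) holds automatically once the radius of $\mathcal T$ is small.

**Theorem.** *Assume (H1)–(H5) with $k=k_2$. Suppose either that $h$ is small enough, or that $r$ is large enough (with $\sigma$ and the data other than $Q$ fixed). Let $\mathbb F$ be the Banach space of bounded holomorphic functions on $\mathcal T\times H_\beta$.*

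**(a)** *Problem (1) with $f=f_p$ has a bounded holomorphic solution $u_p=O(|t|)$ on $\mathcal T\times H_\beta\times\mathcal E_p$. On $\mathcal E_p\cap\mathcal E_{p+1}$,*

$$\|u_{p+1}-u_p\|_{\mathbb F}+\|f_{p+1}-f_p\|_{\mathbb F}\le Ae^{-c/|\epsilon|^{\ell_p}},$$

*where $\ell_p=k_2$ if $U_p\cap U_{p+1}\ne\emptyset$, and $\ell_p=k_1$ otherwise.*

**(b)** *The $u_p$ have a common $1/k_1$-Gevrey expansion $\hat u\in\mathbb F[[\epsilon]]$, and the $f_p$ have one, $\hat f$. These series satisfy (1). Moreover,*

$$u_p=u^0+u_p^1+u_p^2,\qquad\hat u=u^0+\hat u^1+\hat u^2,$$

*where $u^0$ is holomorphic for $|\epsilon|<\epsilon_0$, and $u_p^j$ has the $1/k_j$-Gevrey expansion $\hat u^j$ on $\mathcal E_p$.*

**(c)** *Let $\Pi$ be a set of indices $p$ with $\ell_p=k_2$, and let $p_0\in\Pi$. Suppose $\mathcal E_{p_0}\subset\Sigma\subset\bigcup_{p\in\Pi}\mathcal E_p$ for a sector $\Sigma$ of opening greater than $\pi/k_1$. Then $u_{p_0}^1$ extends to $\Sigma$ with the same Gevrey expansion. That is, $\hat u$ is $(k_2,k_1)$-summable on $\mathcal E_{p_0}$, with sum $u_{p_0}$.*

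### Comparison with [LM]

Part (a) contains their Theorem 1, and parts (b) and (c) contain their Theorem 2. The hypotheses correspond as follows.

- Here $n=\delta_D-1$ and $R=R_D$. Their condition $d^1_{l,k_1}>(\delta_l-1)(k_2-k_1)$ is our condition on $d_l$.
- Their $\theta$ is slightly larger than $\pi/k_2\le\pi/2$. Take $2\eta_p$ slightly smaller than the opening of their root-free sector $S_{\mathfrak d_p}$.
- Their restriction $\epsilon_0r_{\mathcal T}\le h'$ gives (H5) with $h^{-k_2}=\nu'$, and they take $r$ large. So their domain does not have to be shrunk.
- They write the forcing as $\mathcal L_{k_2}\mathcal A\psi_p$, where $\mathcal A$ is the acceleration operator. This equals $\mathcal L_{k_1}\psi_p$, which is the defining property of acceleration [Ba, Ch. 5].

## 3. Reduction to an ordinary differential equation

Put $T=\epsilon t$ and $JV(T)=\int_0^TV$, integrating radially. We look for

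$$u=\mathcal F^{-1}\big[JV(\epsilon t)/R(im)\big],\tag{2}$$

with $V$ bounded, holomorphic and $\mathbb E$-valued. Then $u=O(|t|)$. From now on polynomials are evaluated at $im$. Substituting and dividing by $\epsilon$ shows that (1) follows from

$$aV=T^{n(k+1)}V^{(n)}+\sum_l\epsilon^{e_l}\frac{R_l}{R}\,T^{d_l}V^{(\delta_l-1)}+\mathcal N(JV)+\Phi,\tag{3}$$

where $\Phi=(c_F/\epsilon)F_p$ and

$$\mathcal N(Y)=\frac{c_{12}}{\epsilon}\Big(\frac{Q_1}{R}Y\Big)*\Big(\frac{Q_2}{R}Y\Big)+C(T)*\Big(\frac{R_0}{R}Y\Big).$$

Since $a$ may be unbounded, (3) is read pointwise in $(m,\epsilon)$. All multipliers on the right are bounded. Hence $\mathcal N(0)=0$ and

$$\|\mathcal N(Y)-\mathcal N(\tilde Y)\|\le A\,(1+\|Y\|+\|\tilde Y\|)\,\|Y-\tilde Y\|.\tag{4}$$

## 4. Three lemmas

Lemmas 1 and 2 assume only (H1) and (H2), and $\Phi$ is an arbitrary holomorphic forcing term.

**Lemma 1 (existence).** *Let $I$ be regular, and let $C,\Phi$ be bounded and holomorphic on $\Omega=\Omega(I,h)$. If $h$ is small enough or $r$ is large enough, then (3) has a bounded holomorphic solution on $\Omega$.*

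*Proof.* Norms in this proof are suprema over $\Omega$. Put $\vartheta=T^{k+1}\partial_T$. In the coordinate $x=1/(kT^k)$ we have $\vartheta=-\partial_x$, and $\Omega_\gamma$ is the half-plane $\operatorname{Re}(e^{ik\gamma}x)>1/(kh^k)$.

*Step 1: inverting $\lambda-\vartheta$.* Let $\lambda=\lambda(m)$ be one of the $n$ continuous roots of $\lambda^n=a$. Let $v$ be the complex conjugate of $e^{ik\gamma}-\lambda/|\lambda|$. Then

$$|v|\ge2\sigma,\qquad \operatorname{Re}(e^{ik\gamma}v)=\tfrac12|v|^2,\qquad\operatorname{Re}(\lambda v)=-\tfrac12|\lambda||v|^2 .$$

So for $y\in\mathbb R_+v$, translation by $y$ maps the half-plane into itself, and $|e^{\lambda y}|\le e^{-\sigma|\lambda||y|}$. For $g$ bounded and holomorphic on $\Omega$, set

$$w_\lambda(x)=-\int_0^{\infty v}e^{\lambda y}g(x+y)\,dy .$$

For fixed $T$, the $\gamma\in I$ with $T\in\Omega_\gamma$ form an interval. A small change of $\gamma$ turns the ray slightly and, by Cauchy's theorem, does not change the integral. So $w_\lambda$ is well defined on $\Omega$. It satisfies $\|\lambda w_\lambda\|\le\|g\|/\sigma$, and integration by parts gives $\vartheta w_\lambda=\lambda w_\lambda-g$.

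*Step 2: inverting $a-\vartheta^n$.* Put $Gg=\frac1n\sum_\lambda\lambda^{1-n}w_\lambda$. Since $\sum_\lambda\lambda^{-i}=0$ for $0<i<n$, we get

$$\vartheta^jGg=\frac1n\sum_\lambda\lambda^{j+1-n}w_\lambda\quad(0\le j<n),\qquad(a-\vartheta^n)Gg=g .$$

Therefore

$$\|\vartheta^jGg\|\le\Lambda\|g\|\quad(0\le j<n),\qquad\Lambda=\sigma^{-1}\max(r^{-1},r^{-1/n}).\tag{5}$$

*Step 3: contraction.* The operators $E_j=T^{j(k+1)}\partial_T^j$ satisfy $E_{j+1}=(\vartheta-j(k+1)T^k)E_j$. By induction, $E_j-\vartheta^j$ is a combination of the $\vartheta^i$, $i<j$, whose coefficients are polynomials divisible by $T$. By (H1), equation (3) thus has the form

$$(a-\vartheta^n)V=T\sum_{j<n}b_j\vartheta^jV+\mathcal N(JV)+\Phi,$$

where the $b_j(T,m,\epsilon)$ are bounded and independent of $Q$. With $V=Gg$, it becomes

$$g=\Phi+T\sum_{j<n}b_j\vartheta^jGg+\mathcal N(JGg).$$

The domain $\Omega$ is star-shaped about $0$ and lies in $|T|<h$, so $\|J\|\le h$. By (4) and (5), the right side has Lipschitz constant at most $Ah\Lambda(1+h\Lambda\|\Phi\|)$ on the ball $\|g\|\le2\|\Phi\|$. This is at most $1/2$ when $h\Lambda$ is small. The map sends $0$ to $\Phi$, so it preserves the ball and has a fixed point. ∎

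**Lemma 2 (stability).** *Let $V_1,V_2$ be bounded holomorphic solutions of (3) on any sector, with forcing terms $\Phi_1,\Phi_2$. If $\Phi_1-\Phi_2$ is $\ell$-flat and $0<\ell\le k$, then $W=V_1-V_2$ and $JW$ are $\ell$-flat.*

*Proof.* Let $T_0$ be a small point of a given proper subsector. Define

$$K_s=\{\xi w:\ \xi\in(0,T_0],\ |w-1|\le s\},\qquad M(s)=\sup_{K_s}\|W\| .$$

Choose $s_0\in(0,1)$, independent of $T_0$, so that $K_{s_0}$ lies in a fixed proper subsector. Put $\varphi=\sup_{K_{s_0}}\|\Phi_1-\Phi_2\|$. Fix $L\ge1$ with $n!\,L^{-n}\le r/4$, and put $s_1=2^{k+1}L|T_0|^k$.

Suppose $s+s_1\le s_0$ and $T=\xi w\in K_s$. Then $|T|\le2|\xi|$, and the disc with centre $T$ and radius $s_1|\xi|$ lies in $K_{s+s_1}$. Cauchy's inequality gives

$$\|T^{j(k+1)}W^{(j)}(T)\|\le j!\,\Big(\frac{(2|\xi|)^{k+1}}{s_1|\xi|}\Big)^{j}M(s+s_1)\le j!\,L^{-j}M(s+s_1).$$

Also $\|JW(T)\|\le2|T_0|M(s)$. Subtract the two equations (3), and use (4), $|a|\ge r$ and $d_l>(\delta_l-1)(k+1)$. This gives

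$$rM(s)\le\big(n!\,L^{-n}+A|T_0|\big)M(s+s_1)+\varphi,$$

with $A$ independent of $T_0$ and $s$. For small $T_0$, therefore,

$$M(s)\le\tfrac12M(s+s_1)+\varphi/r .$$

Iterating $\lfloor s_0/s_1\rfloor$ times, we obtain

$$\|W(T_0)\|\le M(0)\le2^{-\lfloor s_0/s_1\rfloor}\sup\|W\|+2\varphi/r .$$

The first term is $O(e^{-c/|T_0|^k})$ and the second is $O(e^{-c/|T_0|^\ell})$. Finally, $\|JW(T_0)\|\le|T_0|M(0)$. ∎

**Lemma 3 (splitting).** *Let $y_p$ be bounded holomorphic Banach-valued functions on a good covering $(\mathcal E_p)$. Suppose that $y_{q+1}-y_q$ is $\ell_q$-flat for each $q$. Then*

$$y_p=y^0+\sum_q\Psi_{q,p}\quad\text{on }\mathcal E_p,$$

*where $y^0$ is holomorphic on the whole disc. Each $\Psi_{q,p}$ is holomorphic and has a $1/\ell_q$-Gevrey expansion independent of $p$. For $p\ne q$, we have $\Psi_{q,p+1}=\Psi_{q,p}$ on $\mathcal E_p\cap\mathcal E_{p+1}$.*

*Proof.* We may number the sectors counterclockwise. Fix $q$ and put $\Theta=y_{q+1}-y_q$ on $Z=\mathcal E_q\cap\mathcal E_{q+1}$. Let $(\phi_-,\phi_+)$ be the directions of $Z$, and let $\xi_0$ be the midpoint of its outer arc. Set

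$$\Psi(\epsilon)=\frac1{2\pi i}\int_0^{\xi_0}\frac{\Theta(\xi)}{\xi-\epsilon}\,d\xi,\qquad \arg\xi_0<\arg\epsilon<\arg\xi_0+2\pi .$$

Deforming the path within $Z$ continues $\Psi$ to $\phi_-<\arg\epsilon<\phi_++2\pi$. The residue theorem gives $\Psi(\epsilon)-\Psi(\epsilon e^{2\pi i})=\Theta(\epsilon)$ on $Z$.

A proper subsector is a finite union of pieces, on each of which we can use a path that starts radially and satisfies $|\xi-\epsilon|\ge c|\xi|$. Insert

$$\frac1{\xi-\epsilon}=\sum_{j<N}\frac{\epsilon^j}{\xi^{j+1}}+\frac{\epsilon^N}{\xi^N(\xi-\epsilon)} .$$

The resulting coefficients do not depend on the path. The remainder is at most $A^NN!^{1/\ell_q}|\epsilon|^N$, since

$$\int_0^\infty s^{-N-1}e^{-c/s^\ell}ds=\ell^{-1}c^{-N/\ell}\,\Gamma(N/\ell).$$

Let $\Psi_{q,p}$ be the restrictions of $\Psi$ to $\mathcal E_{q+1},\mathcal E_{q+2},\dots,\mathcal E_q$, taken in this order. Their only jump is $\Theta$, on $Z$. Hence the functions $y_p-\sum_q\Psi_{q,p}$ agree on overlaps. They are bounded near $0$, so they define a holomorphic function $y^0$ on the disc. ∎

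## 5. Proof of the theorem

**The forcing terms.** Any difference $F_p-F_q$ is $k_1$-flat on a common sector. To see this, replace the initial segments of the two rays of integration by the arc of $|\tau|=\rho/2$ joining them. On the new contour, $|\tau|\ge\rho/2$ and $\operatorname{Re}(\tau/T)^{k_1}\ge c|\tau/T|^{k_1}$, locally uniformly in $\arg T$. The bound on $\psi_p,\psi_q$ then gives the claim.

By (H4), we may choose determinations with $|\mathfrak d_{p+1}-\mathfrak d_p|<\theta<\pi$. If $U_p$ meets $U_{p+1}$, both integrals can be taken along the same ray, so $F_{p+1}=F_p$ by analytic continuation. In every case, $F_{p+1}-F_p$ is $\ell_p$-flat.

**(a)** Lemma 1 gives a bounded solution $V_p$ on $\Omega(I_p,h)$. Define $u_p$ by (2).

Since $\theta<\pi/k_2+2\eta_p$ for all $p$, the small products $\epsilon t$, with $\epsilon\in\mathcal E_p\cap\mathcal E_{p+1}$ and $t\in\mathcal T$, lie in a proper subsector of a sector on which both $V_p$ and $V_{p+1}$ are defined. Lemma 2 gives

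$$|u_{p+1}-u_p|+|f_{p+1}-f_p|\le Ae^{-c/|\epsilon t|^{\ell_p}}$$

for small $|\epsilon t|$. By boundedness, this holds for all these products after increasing $A$. As $\mathcal T$ is bounded, (a) follows.

**(b)** Apply Lemma 3 to the functions $u_p:\mathcal E_p\to\mathbb F$, and put

$$u^0=y^0,\qquad u_p^j=\sum_{q:\ \ell_q=k_j}\Psi_{q,p}.$$

This gives the decomposition. A $1/k_2$-Gevrey expansion is also $1/k_1$-Gevrey, so it also gives $\hat u$. The same argument gives $\hat f$.

By Cauchy's inequality, these expansions can be differentiated in $t$ and $z$, locally uniformly. They can also be added and multiplied. Expanding both sides of (1) shows that $\hat u$ and $\hat f$ satisfy (1).

**(c)** For $p\in\Pi$ we have $\ell_p=k_2$, so $u^1_{p+1}=u^1_p$ on the overlap. The functions $u^1_p$, $p\in\Pi$, therefore glue on $\Sigma$, with $1/k_1$-Gevrey expansion $\hat u^1$. Since $\Sigma$ has opening greater than $\pi/k_1$, this is the $k_1$-sum of $\hat u^1$. Since $\mathcal E_{p_0}$ has opening greater than $\pi/k_2$, the function $u^0+u^2_{p_0}$ is the $k_2$-sum of $u^0+\hat u^2$. ∎

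**Remark 1 (uniqueness).** On a sector of opening greater than $\pi/k$, a $k$-flat holomorphic function vanishes (Watson's lemma). So by Lemma 2, equation (3) has at most one bounded solution there. The solutions of [LM] give bounded solutions of (3) after decreasing $\beta$ and the sector slightly. Hence they coincide with ours.

**Remark 2 (more levels).** The proof uses only that the $F_p$ are bounded and holomorphic, with flat differences. If $F_{q+1}-F_q$ is $s_q$-flat for arbitrary real $s_q>0$, it splits $u_p$ into a convergent part and parts of Gevrey orders $1/\min(s_q,k_2)$.

## 6. The application

To recover Theorem 3 of [LM], we use classical Borel–Laplace inversion ([Ba, Chs. 2–3]; see [Ba2, Chs. 5–6] for Banach-valued functions).

> **(BL)** Let $Y=O(|T|)$ be holomorphic on $S(d,\pi/k+2\alpha)$. Then $Y=\mathcal L_k\omega$ near $0$. The Borel transform $\omega=\mathcal B_kY$ is holomorphic on the unbounded sector $S(d,2\alpha)$, and is $O(|\tau|e^{\nu|\tau|^k})$ on each narrower sector, for some $\nu$. If $Y$ has the $1/k$-Gevrey expansion $\hat Y=\sum y_jT^j$, then near $0$ the function $\omega$ is the sum of the convergent series $\hat{\mathcal B}_k\hat Y=\sum y_j\tau^j/\Gamma(j/k)$.

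This normalization is obtained from Balser's by applying $k^{-1}\tau\partial_\tau$ to the Borel transform.

Let $\mathbf P$ be a second operator satisfying (H1) and (H2), now with $k=k_1$. Assume that the intervals $[\mathfrak d_p-\alpha_p,\mathfrak d_p+\alpha_p]$ are regular for it, as the root conditions in [LM, §7] imply. Let $\mathbf f=\mathcal F^{-1}\mathbf F(\epsilon t)$, with $\mathbf F$ holomorphic near $0$, and let $\mathbf c_F$ be as in (H2).

In the variables $(T,m)$, the equation $\mathbf Pf=\mathbf c_F\mathbf f$ has a unique formal solution $\hat F\in T\,\mathbb E[[T]]$. This is because every operator on the right of (3) raises the order in $T$.

**Corollary.** *The series $\psi=\hat{\mathcal B}_{k_1}\hat F$ satisfies (H3). For this forcing, the $u_p$ and $\hat u$ of the Theorem solve*

$$\mathbf P\big(Pu-c_{12}\,Q_1(\partial_z)u\cdot Q_2(\partial_z)u\big)=c_F\,\mathbf c_F\,\mathbf f .$$

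*Proof.* Apply Lemma 1 to $\mathbf Pf=\mathbf c_F\mathbf f$, with slightly enlarged intervals. It gives solutions $\mathbf Y_p=J\mathbf V_p/\mathbf R$ on sectors bisected by $\mathfrak d_p$, of opening greater than $\pi/k_1+2\alpha_p$. By (H4), these sectors cover a punctured disc.

By Lemma 2, all differences on overlaps are $k_1$-flat, so they have zero $1/k_1$-Gevrey expansion. Lemma 3, applied on a finer good covering, therefore gives the $\mathbf Y_p$ a common $1/k_1$-Gevrey expansion. This expansion is a formal solution, so it equals $\hat F$.

By (BL), hypothesis (H3) holds and $F_p=\mathbf Y_p$ near $0$. Thus $\mathbf Pf_p=\mathbf c_F\mathbf f$, by analytic continuation. Now apply $\mathbf P$ to (1), and take expansions in $\epsilon$. ∎

## Appendix. Recovering the acceleration formula

Nothing above depends on this appendix. The construction in [LM] represents $Y_p=JV_p/R$ as an accelero-sum. That formula is not in the statements of their three theorems, but it too follows from our lemmas. We obtain its growth bounds on slightly narrower sectors and do not track their constants.

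Put $1/\kappa=1/k_1-1/k_2$. We use two standard facts [Ba, Ch. 5]. First, $\mathcal A=\mathcal B_{k_2}\mathcal L_{k_1}$ on functions of exponential order $k_1$. Second, the kernel of $\mathcal A$ decays exponentially with order $\kappa$, so near $0$ it acts termwise on entire functions of order $\kappa$ and finite type.

**Proposition.** *The $Y_p$ have a common expansion $\hat Y$. The series $\omega=\hat{\mathcal B}_{k_1}\hat Y$ converges and continues to $U_p$, with exponential growth of order at most $\kappa$ on narrower sectors. Near $0$, $\mathcal A\omega=\mathcal B_{k_2}Y_p$. Hence $Y_p$ is the $k_2$-Laplace transform of the continuation of $\mathcal A\omega$.*

*Proof.* We first solve (3), up to a $k$-flat error, on $\Omega_\gamma$ for an arbitrary direction $\gamma$ and small $h$. In the coordinate $X=e^{ik\gamma}x$, this domain is a right half-plane. Let $\operatorname{Op}(b)$ be the Fourier multiplier along vertical lines that multiplies $e^{-sX}$, $s\in\mathbb R$, by $b(s)$. Choose a smooth $\chi$, equal to $1$ near $0$ and supported in $|s|^n<r/2$. Put

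$$G=\operatorname{Op}\Big(\frac{\chi(s)}{a-(e^{ik\gamma}s)^n}\Big).$$

The kernels of the operators $\vartheta^jG$ are bounded in $L^1$, uniformly in $m$, and $(a-\vartheta^n)G=\operatorname{Op}(\chi)$. Step 3 of Lemma 1 therefore solves (3) with $\Phi$ replaced by $\Phi-\operatorname{Op}(1-\chi)g$, for a bounded holomorphic $g$.

By Poisson's formula, translation by $\xi>0$ acts on $g$ as $\operatorname{Op}(e^{-\xi|s|})$. Two integrations by parts show that the kernel of $\operatorname{Op}((1-\chi)e^{-\xi|s|})$ has $L^1$ norm $O(e^{-c\xi})$ for $\xi\ge1$. So the error is $k$-flat.

Now fix a direction $\gamma$ of $U_p$ and a sector $\Sigma$ bisected by it, of opening slightly greater than $\pi/k_1$. Take a good covering by narrow sectors. On each, choose such an approximate solution with forcing some $F_q$, taking $q=p$ if the sector meets $\Sigma$.

As in §5, Lemmas 2 and 3 give an expansion $\hat Y=\hat Y^1+\hat Y^2$, shared by all the $Y_q$. Here $\hat Y^1$ has a $k_1$-sum $Y^1$ on $\Sigma$, the series $\hat Y^2$ is $1/k_2$-Gevrey, and we may take both constant terms to be zero.

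By (BL), $\hat{\mathcal B}_{k_1}\hat Y^1$ continues around the direction $\gamma$ with growth of order $k_1<\kappa$. The coefficients of $\hat{\mathcal B}_{k_1}\hat Y^2$ are $O(A^j/\Gamma(j/\kappa))$, so it is entire with growth of order at most $\kappa$. This proves the claim about $\omega$.

Finally take $\gamma=\mathfrak d_p$. By Lemma 2, $Y_p-Y^1$ has the $1/k_2$-Gevrey expansion $\hat Y^2$ on a sector of opening greater than $\pi/k_2$. By (BL) and the two facts above, near $0$,

$$\mathcal B_{k_2}Y_p=\mathcal B_{k_2}Y^1+\hat{\mathcal B}_{k_2}\hat Y^2=\mathcal A\omega .\qquad∎$$
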